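\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}
\DeclareMathOperator{\sep}{sep_E}
\DeclareMathOperator{\sepV}{sep_V}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\vol}{vol}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Sharp Bounds for Expanding Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moshkovitz and Shapira constructed graphs of large degree and girth whose $t$-vertex subgraphs have separators of size $(t/\log t)(\log\log t)^2$, and asked whether the $\log\log t$ factors can be removed. We remove them, and we prove a matching lower bound that holds in every graph of large average degree. Our results include the following.
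\begin{itemize}
\item For all $2\le k\le n^c$ there is an $n$-vertex graph of average degree at least $k$ and girth $\Omega(\log_k n)$ in which every $t$-vertex subgraph has a vertex separator of size $O(t\log k/\log n)+1$.
\item Every graph of large average degree $k$ has a subgraph on $t\ge k^c$ vertices whose vertex separators all have size $\Omega(t\log k/\log t)$.
\item A hereditary family with vertex separators of size $O(n/\log n)$ has $O(n)$ edges, and one with edge separators of size $o(n/\log n)$ is hyperfinite. Both conditions are best possible. This sharpens theorems of Lipton--Rose--Tarjan, Fox--Pach and Czumaj--Shapira--Sohler.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:intro}

Many arguments about sparse graphs begin by cutting along small separators until only expanders remain. Examples are the density theorem of Lipton, Rose and Tarjan~\cite{LRT}, the sublinear expanders of Koml\'os--Szemer\'edi~\cite{KS} and Shapira--Sudakov~\cite{SS}, and the decompositions used in property testing~\cite{CSS}. If cutting a $t$-vertex piece costs $\rho(t)t$, then the total cost per vertex is about $\sum_j\rho(2^j)$. This series must converge, so such arguments reach $\rho(t)=1/(\log t\,(\log\log t)^{1+\e})$ but not $\rho(t)=1/\log t$. We show that for several basic questions the true threshold is nevertheless exactly $1/\log t$.

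\begin{definition}[Separators]
A set of vertices or edges of a graph $H$ on $t\ge2$ vertices is a \emph{separator} if deleting it leaves no component with more than $2t/3$ vertices. The smallest sizes of a vertex separator and an edge separator are denoted $\sepV(H)$ and $\sep(H)$.
\end{definition}

Equivalently, the remaining components can be grouped into two parts of at most $2t/3$ vertices each. Logarithms are to base $2$ unless indicated otherwise.

For $2\le k\le\frac1{648}\log\log n$, Moshkovitz and Shapira~\cite{MS} constructed an $n$-vertex graph with average degree at least $k$, maximum degree at most $6k$ and girth at least $\log n/(6k)^2$, in which each subgraph $H$ on $t\ge\log n/(6k)^2$ vertices has $\sep(H)\le(t/\log t)(\log\log t)^2$. They noted that the exponent $2$ can be lowered to $1+o(1)$, and asked whether the $\log\log t$ factors are needed at all. To our knowledge their bound has not been improved; see~\cite{Mon,Mun} for recent uses of it. Our first result answers their question, increases the girth, and allows polynomially large degrees.

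\begin{theo}\label{theo:main}
There are absolute constants $c,C>0$ such that for all integers $n,k$ with $2\le k\le n^c$, some $n$-vertex graph $G=G_{n,k}$ has the following properties.
\begin{enumerate}
\item Its average degree is at least $k$ and its maximum degree is at most $6k$.
\item Its girth is at least $\log n/(4\log(4k))$.
\item For every subgraph $H$ on $t\ge2$ vertices,
$$\sepV(H)\le C\,\frac{\log k}{\log n}\,t+1\qquad\text{and}\qquad\sep(H)\le C\,\frac{k}{\log n}\,t+6k\;.$$
\end{enumerate}
\end{theo}

Note that the denominators are $\log n$, not just $\log t$. For $k$ above an absolute constant, each estimate is optimal up to a constant factor. For the girth this is the Moore bound~\cite{AHL}: a graph of average degree $a\ge2$ and girth $g$ has at least $(a-1)^{\lfloor g/2\rfloor-1}$ vertices. The additive terms are forced by stars.

For edge separators, take any graph satisfying (i) and (ii), with $k\ge8$. By the Moore bound there is an absolute $\gamma>0$ such that subgraphs on fewer than $n^\gamma$ vertices have average degree below $k/2$. Splitting the graph recursively into pieces this small takes $O(\log n)$ rounds and deletes at least $kn/4$ edges. Hence some piece $H$ on $t\ge n^\gamma$ vertices has $\sep(H)=\Omega(kt/\log n)$. The optimality of the bound on vertex separators is harder, and is our second result.

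\subsection{A matching lower bound}

A \emph{$K_h$-minor of depth $r$} consists of $h$ disjoint connected subgraphs of radius at most $r$, every two of them joined by an edge. Let $\partial S$ be the set of edges leaving a vertex set $S$. The \emph{edge expansion} of a graph is the minimum of $|\partial S|/|S|$ over non-empty sets containing at most half of the vertices.

\begin{theo}\label{theo:lower}
There are absolute constants $c,k_0>0$ such that every graph of average degree at least $k\ge k_0$ contains both of the following.
\begin{enumerate}
\item A $K_h$-minor of depth $r$, for some $r\ge1$ and $h\ge k^{cr}$.
\item A subgraph $H$ of maximum degree $3$ on $t\ge k^c$ vertices, with edge expansion at least $c\log k/\log t$ and with
$$\sepV(H)\ge c\,\frac{\log k}{\log t}\,t\;.$$
\end{enumerate}
\end{theo}

There is no assumption on girth or maximum degree. The bound $t\ge k^c$ matters, since a single edge is an expander. For comparison, Shapira and Sudakov~\cite{SS} find a subgraph with vertex expansion $\Omega(1/(\log t\,(\log\log t)^2))$. Their subgraph nearly retains the average degree, while ours does not.

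\subsection{Paper overview}

Section~\ref{sec:app} gives the applications. Theorems~\ref{theo:main} and~\ref{theo:lower} are proved in Sections~\ref{sec:main} and~\ref{sec:lower}, with several proofs postponed to Section~\ref{sec:add}. Section~\ref{sec:conc} lists what remains open.

For Theorem~\ref{theo:main} we follow~\cite{MS} in taking a sparse random graph modelled on the hypercube, deleting short cycles, and cutting along coordinates. The main change is that our vertices are labelled by \emph{subcubes} of dimension $\Theta(\log k)$. This forces the vertices in any Hamming ball of radius a quarter of the dimension to span a forest. A subgraph that is not concentrated in such a ball is split by a few random coordinates.

Theorem~\ref{theo:lower} cannot be proved by summing losses over scales, since the sum diverges. Instead, assuming there is no large shallow clique minor, we find for each vertex $x$ and each scale a small set that blocks all short detours around most paths through $x$. This lets us define ``good'' paths so that if two good paths with a common start are close after $i$ steps, then they are close after $\lfloor i/2\rfloor$ steps. It follows that a good path is determined by its ends and its length. But the number of good paths grows exponentially with the length, which is impossible in a finite graph.

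\section{Applications of Main Results}\label{sec:app}

\subsection{Edge density of hereditary families}

A family $\F$ is \emph{hereditary} if it contains all induced subgraphs of its members. Lipton, Rose and Tarjan~\cite{LRT} proved that if the $n$-vertex members of such a family have vertex separators of size $n/(\log n)^{1+\e}$, then they have $O(n)$ edges. Fox and Pach~\cite{FP} obtained the same conclusion from the summability condition above. By~\cite{MS}, separators of size $(n/\log n)(\log\log n)^2$ do not suffice. The next corollary closes the gap.

\begin{coro}\label{coro:LRT}
Let $f\ge1$ be a non-decreasing function on the integers $n\ge2$.
\begin{enumerate}
\item If $\F$ is hereditary and every $n$-vertex $G\in\F$ has $\sepV(G)\le f(n)n/\log n$, then every such $G$ has at most $2^{O(f(n))}n$ edges. In particular, separators of size $O(n/\log n)$ force $O(n)$ edges.
\item Suppose that $f$ is unbounded, $f(n)\le\log n$, and $f(n)/\log n$ is eventually non-increasing. Then some family as in (i) contains, for every large $n$, an $n$-vertex graph with $2^{\Omega(f(n))}n$ edges.
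\end{enumerate}
\end{coro}

\begin{proof}
Let $G\in\F$ have $n$ vertices and average degree $k\ge k_0$, and take $H$ from Theorem~\ref{theo:lower}. The graph $G[V(H)]$ lies in $\F$ and its separators are separators of $H$. Hence $c\log k\le f(t)\le f(n)$, proving (i).

For (ii), take all subgraphs of the graphs $G_{n,k}$ with $n$ large and $k=\lfloor2^{\e f(n)}\rfloor$. For $2\le t\le n$ we have $f(n)/\log n=O(f(t)/\log t)$. So if $\e$ is small, a $t$-vertex member has $\sepV\le x/2+1$, where $x=f(t)t/\log t\ge1$. As $\sepV$ is an integer, it is at most $x$.
\end{proof}

For separators of size $(n/\log n)(\log\log n)^a$ with $a>0$, the extremal number of edges is therefore $n\cdot2^{\Theta((\log\log n)^a)}$. This answers another question from~\cite{MS}.

\subsection{Hyperfinite families}

A family is \emph{hyperfinite} if for each $\e>0$ there is $q$ such that every member can be broken into components of order at most $q$ by deleting at most an $\e$-fraction of its edges. For hereditary families, edge separators of size $O(n/(\log n\,(\log\log n)^2))$ suffice~\cite{CSS,LMRRS}, while size $(n/\log n)(\log\log n)^2+O(1)$ does not~\cite{MS}.

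\begin{coro}\label{coro:hyper}
\begin{enumerate}
\item A hereditary family whose $n$-vertex members have $\sep=o(n/\log n)$ is hyperfinite.
\item For each $\e>0$ there is a non-hyperfinite hereditary family whose $n$-vertex members have $\sep\le\e n/\log n$ for all large $n$.
\end{enumerate}
\end{coro}

Part (i) is proved in Section~\ref{sec:add}. For part (ii), let $G^L$ denote $G$ with every edge replaced by a path of length $L$.

\begin{claim}\label{claim:subdiv}
If $G$ is an $n$-vertex graph as in Theorem~\ref{theo:main} with $k=8$, then every $t$-vertex subgraph $H$ of $G^L$ has vertex and edge separators of size $O(t/(L\log n)+1)$.
\end{claim}

\begin{proof}
Degrees are at most $48$, so it suffices to find a vertex separator. We may assume that $H$ is connected. Let $B=V(H)\cap V(G)$ and $b=|B|$, so that $t\ge(b-1)L$. If $b<200$, put $X=B$. Otherwise, a bounded number of applications of Theorem~\ref{theo:main}(iii) gives $X\subseteq B$ of size $O(b/\log n+1)$ such that the components of $G[B]-X$ have at most $b/200$ vertices. A component of $H-X$ that meets $B$ then has at most $48Lb/200\le t/2$ vertices. The other components are paths, so one further vertex completes the separator.
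\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:hyper}(ii)]
Fix a large $L$ and take all subgraphs of $G_{n,8}^L$ for large $n$. Such a subgraph has $t\le24nL\le n^2$ vertices, so $\sep=O(t/(L\log t)+1)$. To destroy all cycles of $G_{n,8}^L$ one must delete at least $3n$ of its at most $24nL$ edges. Since its girth tends to infinity, the family is not hyperfinite.
\end{proof}

\subsection{Counting graphs with small separators}

Kalai asked how fast $f$ must grow so that every hereditary family with vertex separators of size $n/f(n)$ has only $2^{O(n)}$ non-isomorphic $n$-vertex members. As recorded in~\cite{MS}, $f=\log^{2+\e}n$ is known to suffice and $f=\log^{1-\e}n$ is known not to; see also~\cite{DN}. By counting subdivided graphs, an idea from~\cite{DN}, we show that the correct exponent is $2$.

\begin{coro}\label{coro:Kalai}
If $1\le f(n)=o(\log^2n)$, then some hereditary family has vertex separators of size at most $n/f(n)$ for all large $n$, although its number of non-isomorphic $n$-vertex members is not $2^{O(n)}$.
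\end{coro}

\begin{proof}
Choose integers $L=L(n)=o(\log n)$ with $L\log n/\max_{t\le n^2}f(t)\to\infty$. Take all subgraphs of $G^{L(n)}$, over all large $n$ and all $n$-vertex $G$ as in Theorem~\ref{theo:main} with $k=8$. Claim~\ref{claim:subdiv} gives the separator bound.

The random graph of Section~\ref{subsec:construction} contains such a $G$ with probability at least $1/3$. It contains any fixed graph having at least $4n$ edges with probability at most $(32/\sqrt n)^{4n}$. So there are at least $n^{2n}2^{-O(n)}$ labelled choices for $G$, and hence at least $n^n2^{-O(n)}$ unlabelled ones. Now $G^L$ has at most $24nL$ vertices, and together with its set of branch vertices it determines $G$. We thus get $n^n2^{-O(nL)}$ non-isomorphic graphs of a single order, which is at most $24nL=o(n\log n)$.
\end{proof}

\subsection{Threshold-rank decomposition}

Let $R_n(\eta,\e)$ be the least $R$ with the following property. From any $n$-vertex graph, say of maximum degree $\Delta$, one can delete at most an $\e$-fraction of the edges so that each component, made $\Delta$-regular by adding loops, has at most $R$ eigenvalues of absolute value above $(1-\eta)\Delta$. This quantity governs the running time of the unique games algorithm of~\cite{ABS}. It is shown in~\cite{MS} that $R_n(\eta,\e)\ge n^{\eta/(\log\log n)^3}$, and it is observed there that removing the $\log\log t$ factors would make this bound polynomial.

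\begin{coro}
For every $0<\e<1$ there is $\gamma>0$ such that $R_n(\eta,\e)\ge\frac13n^{\gamma\eta}$ for all large $n$ and all $0<\eta\le1$.
\end{coro}

\begin{proof}
Put $k=\lceil4/(1-\e)\rceil$. After the deletion, $G_{n,k}$ has a component $H$ of average degree at least $4$. By the Moore bound it has $t\ge n^{\Omega(1/\log k)}$ vertices. Let $j=\lfloor a\eta\log n\rfloor$ for a small $a=a(\e)>0$. It suffices to find $\frac12(3/2)^j$ large eigenvalues, which is trivial if $j=0$.

Otherwise, split $H$ in two recursively for $j$ rounds. This cuts at most $Cjkt/\log n+6k2^j\le\eta kt/10$ edges and leaves parts of size at most $(2/3)^jt$. The parts $S$ with $|\partial S|<\eta k|S|/2$ cover at least half of $H$, so there are $b\ge\frac12(3/2)^j$ of them. The easy direction of the higher-order Cheeger inequality (see~\cite{MS}) says that $b$ disjoint sets with $|\partial S|<\alpha|S|$ yield $b$ eigenvalues above $\Delta-2\alpha$. Here $\Delta-2\alpha=\Delta-\eta k\ge(1-\eta)\Delta$.
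\end{proof}

\section{Proof of Theorem~\ref{theo:main}}\label{sec:main}

Set
$$\kappa=4k,\qquad d=\lfloor\tfrac1{10}\log n\rfloor,\qquad w=\lceil300\log\kappa\rceil,\qquad g=\lfloor\tfrac14\log_\kappa n\rfloor\;.$$
If $c$ is small enough, then $2\le k\le n^c$ implies that $n$ is large, $w\le d$ and $g\ge10$. In particular $n\le\kappa^{5g}$. A \emph{subcube} of $\{0,1\}^d$ is obtained by fixing some coordinates, and its dimension is the number of free ones. All balls in this section are Hamming balls, written $B(z,R)$.

\subsection{Construction}\label{subsec:construction}

\begin{lemma}\label{lemma:construction}
There is an $n$-vertex graph $G$ with average degree at least $k$, maximum degree at most $6k$ and girth greater than $g$, whose vertices $v$ carry $w$-dimensional subcubes $Q_v$ and points $y_v$ of $\{0,1\}^d$ such that:
\begin{enumerate}
\item If $uv$ is an edge, then $Q_u\cap Q_v\ne\emptyset$, and $y_u,y_v$ are at distance $4$.
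\item For every $z$, the vertices with $Q_v\subseteq B(z,d/4)$ span a forest.
\item Any $t$ vertices whose points $y_v$ lie in a ball of radius $R\le d$ span $O(k(R/d)^2+\log k)\cdot t$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at most $6^d\le n^{0.3}$ labels $(Q,y)$. Give each label to exactly $M$ vertices, with $M$ as large as possible, so that $M\ge\sqrt n$. The at most $n^{0.3}$ remaining vertices will be isolated, with arbitrary labels, and we ignore them.

Consider the following random step from a vertex $u$, in which all choices are uniform. Pick a point $x\in Q_u$, a $w$-dimensional subcube $Q\ni x$, and a point $y$ at distance $4$ from $y_u$. Then move to a vertex labelled $(Q,y)$. The probability of reaching $v$ is
$$p(u,v)=\frac{|Q_u\cap Q_v|}{2^w\binom dw\binom d4M}$$
if $y_u,y_v$ are at distance $4$, and $0$ otherwise. So $p$ is symmetric and $p\le n^{-1/2}$. Let $G'$ contain each pair $uv$ independently with probability $\kappa p(u,v)$. Then (i) holds for $G'$.

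\medskip\noindent\emph{Degrees and girth.}
Each degree has mean $4k$ and variance at most $4k$. By Chebyshev's inequality, $G'$ has at least $3kn/2$ edges with probability $1-o(1)$. The expected number of cycles of length at most $g$ is at most $\sum_{\ell\le g}\kappa^\ell\sqrt n\le2n^{3/4}$. Since $\max\{x-2k,0\}\le x^2/8k$, the expectation of $\sum_v\max\{\deg v-6k,0\}$ is at most $n/2$. So with probability at least $1/2-o(1)$, deleting at most $3n/2$ edges gives a graph $G$ of girth greater than $g$ and maximum degree at most $6k$, with at least $3(k-1)n/2\ge kn/2$ edges.

\medskip\noindent\emph{Property (ii).}
Fix $z$, and write $|x|$ for the distance from $x$ to $z$. Let $x_1,\dots,x_g$ be the points $x$ picked in $g$ consecutive random steps. Then $x_{i+1}$ is obtained from $x_i$ by resampling a uniformly random set $I$ of $w$ coordinates. Put $a_s=3/4$ if $x_i$ agrees with $z$ in coordinate $s$, and $a_s=3/2$ otherwise. If $|x_i|\le d/4$, Maclaurin's inequality gives
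$$\E\big[2^{|x_i|-|x_{i+1}|}\;\big|\;x_i\big]=\E\prod_{s\in I}a_s\le\Big(\frac1d\sum_sa_s\Big)^w\le\Big(\frac{15}{16}\Big)^w\le\kappa^{-20}\;.$$
Iterating, the probability that all the $x_i$ lie in $B(z,d/4)$ is at most $2^{d/4}\kappa^{-20(g-1)}$. Now sum over $z$ and the starting vertex. The expected number of $g$-edge paths of $G'$ whose subcubes lie in a ball of radius $d/4$ is at most
$$2^d\,n\,\kappa^g\,2^{d/4}\kappa^{-20(g-1)}\le n^2\kappa^{20-19g}=o(1)\;.$$
Every cycle of $G$ contains a $g$-edge path, so (ii) holds if there is no such path.

\medskip\noindent\emph{Property (iii).}
We may take $R$ to be an integer. Fix $z$ and a set $S$ of $t$ vertices with points in $B(z,R)$. If a step from $u\in S$ does not increase the distance of the point $y$ from $z$, then at least two of the four flipped coordinates are ones where $y_u$ and $z$ differ. This has probability at most $6(R/d)^2$. Charging each pair to an end farther from $z$, we see that $S$ spans at most $6\kappa(R/d)^2t$ edges in expectation.

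Let $a=\lceil40\kappa(R/d)^2+20\log\kappa\rceil$. Conditioned on the presence of a given spanning tree of $S$, the probability of at least $at$ further edges in $S$ is at most
$$\big(6e\kappa(R/d)^2/a\big)^{at}\le2^{-at}\le\kappa^{-20t}\;.$$
There are at most $4^t$ unlabelled $t$-vertex trees, each with at most $n\kappa^{t-1}$ copies in $G'$ in expectation. So the probability that, for some $z$ and $R$, a connected set $S$ as above has $t\ge g$ vertices and at least $(a+1)t$ edges is at most
$$(d+1)2^d\,n\sum_{t\ge g}(4\kappa)^t\kappa^{-20t}=o(1)\;.$$
Connected subgraphs of $G$ with fewer than $g$ vertices are trees, so (iii) follows by summing over components. Altogether the construction succeeds with probability at least $1/3$.
\end{proof}

\subsection{Cuts in the hypercube}

\begin{lemma}\label{lemma:cut}
Let each vertex $v$ of a graph $H$ carry a subcube $Q_v$ of $\{0,1\}^d$ and a non-negative cost, and suppose that adjacent vertices carry intersecting subcubes. Let $\emptyset\ne S\subseteq V(H)$ and $R>0$. Then there is a set $X$ of vertices, all with $\dim Q_v>0$, such that
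$$\cost(X)\le\frac{80}R\sum_v\cost(v)\dim Q_v\;,$$
and any component of $H-X$ containing more than $\frac23|S|$ vertices of $S$ has all its subcubes in one ball of radius $R$.
\end{lemma}

\begin{proof}
Fix points $x_v\in Q_v$. Suppose first that some ball $B(z,R/2)$ contains $x_v$ for at least a third of the vertices $v\in S$. Pick a real $\rho\in[R/2,R]$ uniformly, and let $X$ consist of the vertices whose subcubes meet both $B(z,\rho)$ and its complement. Then $\Pr[v\in X]\le2\dim Q_v/R$, so some $\rho$ gives the cost bound. Each component of $H-X$ has all its subcubes inside $B(z,\rho)$ or all of them outside. Those outside contain at most $\frac23|S|$ vertices of $S$.

Suppose now that there is no such ball. Put each coordinate in a set $I$ independently with probability $\min\{1,8/R\}$, and let $X$ consist of the vertices whose subcubes have a free coordinate in $I$. By Markov's inequality the cost bound fails with probability at most $0.1$. Within a component of $H-X$, all the points $x_v$ agree on $I$. Two points at distance greater than $R/2$ agree on $I$ with probability at most $e^{-4}$. Hence the expected fraction of pairs in $S\times S$ that lie in a common component is at most $1/3+e^{-4}$. A component with more than $\frac23|S|$ vertices of $S$ therefore occurs with probability at most $\frac94(\frac13+e^{-4})<0.8$. Some $I$ avoids both events.
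\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Take $G$ from Lemma~\ref{lemma:construction}. Only item (iii) remains to be proved. Let $H$ be a $t$-vertex subgraph, and call a component \emph{large} if it has more than $2t/3$ vertices.

Apply Lemma~\ref{lemma:cut} with unit costs, $S=V(H)$ and $R=d/4$. After deleting $O(wt/d)$ vertices, any large component is a tree, by Lemma~\ref{lemma:construction}(ii). Deleting a centroid of this tree gives the bound on $\sepV(H)$.

For edge separators we use two operations on a subgraph $H'\subseteq H$ with $m$ edges.
\begin{itemize}
\item[(A)] We can delete $O(wm/d)$ edges so that any large component is a tree. To see this, argue as above with degrees as costs, and delete the edges meeting $X$.
\item[(B)] We can delete $O(m/R)$ edges so that any large component has its points $y_v$ in a ball of radius $R$. To see this, let each vertex $v$ carry $\{y_v\}$, and subdivide each edge $uv$ by a vertex carrying the $4$-dimensional subcube through $y_u$ and $y_v$. Then apply Lemma~\ref{lemma:cut} with unit costs and $S=V(H')$.
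\end{itemize}
Let $H_0=H$ and $s=\lceil\log w\rceil$. For $i=0,\dots,s-1$, apply (B) to $H_i$ with $R=d/2^{i+1}$, and let $H_{i+1}$ be the large component. If there is none, we stop. Finally apply (A) to $H_s$. By Lemma~\ref{lemma:construction}(iii), $H_i$ has $O(k4^{-i}+\log k)\cdot t$ edges. The number of deleted edges is therefore at most a constant times
$$\frac td\Big(\sum_{i<s}2^i(k4^{-i}+\log k)+w(k4^{-s}+\log k)\Big)=O\Big(\frac td(k+\log^2k)\Big)=O\Big(\frac{kt}{\log n}\Big)\;.$$
If a large tree remains, delete the at most $6k$ edges at its centroid.
\end{proof}

\section{Proof of Theorem~\ref{theo:lower}}\label{sec:lower}

\subsection{Almost-embeddings}

We use a bounded-length version of the almost-embeddings of Korhonen and Lokshtanov~\cite{KL}.

\begin{definition}
Write $J\preceq_\ell G$ if there are a map $\varphi:V(J)\to V(G)$ and, for each edge $uv$ of $J$, a walk in $G$ from $\varphi(u)$ to $\varphi(v)$ of length between $1$ and $\ell$, such that vertex-disjoint edges receive vertex-disjoint walks.
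\end{definition}

Concatenating walks shows that $J'\preceq_{\ell'}J$ and $J\preceq_\ell G$ imply $J'\preceq_{\ell\ell'}G$. The next three lemmas are proved in Section~\ref{sec:add}.

\begin{lemma}\label{lemma:minor}
If $h\ge4$ and $K_{h^2}\preceq_\ell G$, then $G$ has a $K_h$-minor of depth $2\ell$. It also has a subgraph $H$ of maximum degree $3$ on $t\ge h-1$ vertices, with edge expansion $\Omega(1/\ell)$ and $\sepV(H)=\Omega(t/\ell)$.
\end{lemma}

\begin{lemma}\label{lemma:local}
There is an absolute constant $C_1\ge1$ with the following property. Let $h,r\ge2$ be integers with $K_h\not\preceq_{2r}G$, let $A\ge2$, and let $\mu$ be a measure on $V(G)$ of total mass at most $1$. Then there is a set $T$ of at most $(hrA)^{C_1}$ vertices such that $\sum\mu(u)\mu(v)\le1/A$, where the sum is over ordered pairs of distinct vertices of $G-T$ at distance at most $r$ in $G-T$.
\end{lemma}

A qualitative statement of this kind for nowhere dense classes is due to Ne\v set\v ril and Ossona de Mendez~\cite{NO}. We need the exponent $C_1$ to be independent of $r$.

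\begin{lemma}\label{lemma:regular}
Let $\eta>0$ and let $k$ be sufficiently large. For every graph $G$ of average degree at least $k$ there are $\ell\ge1$, $D\ge k^{\ell/100}$ and a graph $J\preceq_\ell G$ with maximum degree at most $D$, average degree at least $D^{1-\eta}$ and girth greater than $20$.
\end{lemma}

\subsection{Nearly regular graphs}

The following lemma is the main step. The sets $T_j(x)$ in its proof resemble the bottlenecks in Manning's criterion for quasi-trees~\cite{Man}. The use of minimal bad paths resembles that of admissible paths in~\cite{CJL}, and the final count is in the style of Rosenfeld~\cite{Ros}.

\begin{lemma}\label{lemma:key}
Let $\eta=1/(1000C_1)$ and let $D$ be sufficiently large. If $G$ has maximum degree at most $D$, average degree at least $D^{1-\eta}$ and girth greater than $20$, then $K_h\preceq_\ell G$ for some $\ell\ge1$ and $h\ge D^{\eta\ell}$.
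\end{lemma}

The proof occupies the rest of this subsection. Suppose that $G$ is an $n$-vertex counterexample, and put $\lambda=D^\eta$. Walks are directed, and a subwalk is a segment traversed in the same direction.

We first define sets $T_j(x)\ni x$ for all $j\ge1$ and $x\in V(G)$. Let $T_1(x)=\{x\}$. For $j\ge2$, let $\mu_j(v)$ be $D^{-j}$ times the number of walks of length $j$ from $x$ to $v$. Apply Lemma~\ref{lemma:local} with
$$\mu=\tfrac12(\mu_j+\mu_{j+1}),\qquad r=15j,\qquad h=\lceil\lambda^{30j}\rceil,\qquad A=\lambda^{15j}\;,$$
and let $T_j(x)$ be the resulting set together with $x$. In all cases $|T_j(x)|\le\lambda^{50C_1j}=D^{j/20}$.

Delete every vertex that, for some $j$, belongs to $T_j(x)$ for more than $D^{j/10}$ vertices $x$. This removes at most $n\sum_{j\ge1}D^{-j/20}\le n/\lambda^2$ vertices. Call the remaining graph $G_0$. From now on, all walks and distances are taken in $G_0$.

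For $y\in V(G_0)$ and $i\ge2$, fix one shortest path from $y$ to each vertex of $T_i(y)$ within distance $3i$ of $y$. Let $U_i(y)$ be the set of vertices on these paths, so that $|U_i(y)|\le(3i+1)D^{i/20}$.

Call a walk $v_0\dots v_\ell$ with $\ell\ge1$ \emph{bad} if $v_0=v_\ell$, or if it is a path of one of the following types.
\begin{itemize}
\item[(a)] $\ell\ge2$, and some walk of length at most $5\ell$ from $v_0$ to $v_\ell$ avoids $T_j(v_j)$, where $j=\lfloor\ell/2\rfloor$.
\item[(b)] $T_j(v_0)\cap U_{j+\ell}(v_\ell)\ne\emptyset$ for some $1\le j\le\ell$.
\item[(c)] For some $1\le j<\ell/2$, a walk of length $j$ leads from $v_0$ to a vertex $x$ with $v_\ell\in T_j(x)$.
\end{itemize}
A walk is \emph{good} if none of its subwalks, including itself, is bad. Thus good walks are paths. A bad walk is \emph{minimal} if all its proper subwalks are good.

\begin{claim}\label{claim:unique}
There is at most one good walk with a given start, end and length.
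\end{claim}

\begin{proof}
Suppose that $v_0\dots v_L$ and $v'_0\dots v'_L$ are distinct good walks with $v_0=v_0'$ and $v_L=v'_L$. After removing a common initial segment, we may assume that $v_1\ne v'_1$. Say that $i\in\{1,\dots,L\}$ is \emph{linked} if $v'_{i'}\in T_i(v_i)$ for some $0\le i'\le\min\{2i,L\}$. Clearly $L$ is linked. We show that if $i\ge2$ is linked, then so is $j=\lfloor i/2\rfloor$.

The distance from $v_i$ to $v'_{i'}$ is at most $i+i'\le3i$. So $U_i(v_i)$ contains a path $W$ of length at most $3i$ between these two vertices. Following $v'_0\dots v'_{i'}$ and then $W$, we get a walk of length at most $5i$ from $v_0$ to $v_i$. This walk meets $T_j(v_j)$, because $v_0\dots v_i$ is not of type (a). But $W$ avoids $T_j(v_j)$, because $v_j\dots v_i$ has length $i-j\ge j$ and is not of type (b). Hence $v'_{j'}\in T_j(v_j)$ for some $j'\le i'$. Finally $j'\le2j$, since otherwise the walk $v_0\dots v_j$ would show that $v'_0\dots v'_{j'}$ is of type (c). So $j$ is linked.

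It follows that $1$ is linked, that is, $v_1\in\{v'_0,v'_1,v'_2\}$. This is impossible, since $v_1\ne v_0$, $v_1\ne v'_1$, and $G$ has no triangle.
\end{proof}

\begin{claim}\label{claim:few}
There are at most $n(D/\lambda^4)^\ell$ minimal bad walks of length $\ell$.
\end{claim}

\begin{proof}
A path of type (a) with $\ell\le3$ would give a cycle of length at most $18$. For $\ell\ge4$ and $j=\lfloor\ell/2\rfloor$ we have $5\ell\le15j$ and $\mu_j(u)\mu_{\ell-j}(v)\le4\mu(u)\mu(v)$. By the choice of $T_j(x)$, at most $4D^\ell\lambda^{-15j}$ paths of type (a) have $v_j=x$. So there are at most $4n(D/\lambda^5)^\ell$ paths of this type.

Next we count the possible pairs $(v_0,v_\ell)$ for the other two types. For type (b), choose $v_\ell$, then $j$, then $z\in U_{j+\ell}(v_\ell)$, and then $v_0$ with $z\in T_j(v_0)$. Since $z\in V(G_0)$, this gives at most $n\ell(6\ell+1)D^{\ell/10}D^{\ell/10}$ pairs. For type (c), choose $j$, then $x$, and then the two ends. This gives at most $\ell nD^{\ell/2}D^{\ell/40}$ pairs. As $D$ is large, the total is at most $nD^{0.6\ell}$.

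For $\ell\le10$, the girth allows at most one path of length $\ell$ with given ends. For any $\ell$, Claim~\ref{claim:unique} shows that a minimal bad walk of length $\ell$ with given ends is determined by $v_{\ell-1}$, so there are at most $D$ of them. Hence types (b) and (c) contribute at most $nD^{0.7\ell}$ minimal bad walks. Closed walks have $\ell\ge2$ and contribute at most $nD\le nD^{0.7\ell}$. The claim follows, since $4(D/\lambda^5)^\ell+2D^{0.7\ell}\le(D/\lambda^4)^\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:key}]
Put $\beta=D/\lambda^2$ and $\delta=D/(4\lambda)\ge4\beta$. Delete from $G_0$ each vertex that, for some $\ell$, starts more than $\beta^\ell$ minimal bad walks of length $\ell$. By Claim~\ref{claim:few} there are at most $2n/\lambda^2$ such vertices. At least $nD/(2\lambda)-3nD/\lambda^2\ge\delta n$ edges remain, so the remaining graph has a non-empty subgraph $G_1$ of minimum degree at least $\delta$.

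Let $N_L$ be the number of good walks of length $L$ that lie in $G_1$, with goodness still defined in $G_0$. We prove by induction that $N_{L+1}\ge(\delta/2)N_L$. The good walks of length $L$ have at least $\delta N_L$ one-step extensions in $G_1$. In an extension that is not good, every bad subwalk is a suffix, and the shortest one is minimal. Such an extension thus consists of a good walk of some length $L+1-\ell$ followed by a minimal bad walk of length $\ell$. By the induction hypothesis,
$$N_{L+1}\ge\delta N_L-\sum_{\ell=1}^{L+1}\beta^\ell N_{L+1-\ell}\ge N_L\Big(\delta-\beta\sum_{\ell\ge1}(2\beta/\delta)^{\ell-1}\Big)\ge\frac\delta2N_L\;.$$
Since $N_0>0$ and $\delta>2$, we get $N_L\to\infty$. But Claim~\ref{claim:unique} gives $N_L\le n^2$, a contradiction.
\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{theo:lower}]
Apply Lemma~\ref{lemma:key} to the graph $J$ from Lemma~\ref{lemma:regular}, and compose the two almost-embeddings. With $c_1=\eta/100$, we find that every graph $G$ of average degree at least $k\ge k_0$ satisfies
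\begin{equation}\label{eq:clique}
K_h\preceq_\ell G\qquad\text{for some }\ell\ge1\text{ and }h\ge k^{c_1\ell}\;.
\end{equation}
Lemma~\ref{lemma:minor}, applied with $\lfloor\sqrt h\rfloor$, gives the required minor. It also gives a subgraph $H$ on $t\ge k^{c_1\ell/3}$ vertices. Since $1/\ell\ge c_1\log k/(3\log t)$, this subgraph satisfies (ii).
\end{proof}

\section{Missing Proofs}\label{sec:add}

The double subdivision in the first proof and the sampling from a flow in the second are taken from~\cite{KL}.

\subsection{Proof of Lemma~\ref{lemma:minor}}

\begin{proof}
The graph $K_{h^2}$ contains $K_h$ with each edge $ij$ replaced by a path $i,a_{ij},a_{ji},j$. Let $B_i\subseteq G$ be the union over $j$ of the walks assigned to the edges $ia_{ij}$. The $B_i$ are disjoint and have radius at most $\ell$. The walks assigned to the edges $a_{ij}a_{ji}$ are pairwise disjoint, and each joins $B_i$ to $B_j$ while avoiding the other sets $B_s$. Shorten each of them to a path meeting $B_i\cup B_j$ only at its ends, one in each set, and add its interior to $B_{\min\{i,j\}}$. This gives a $K_h$-minor of depth $2\ell$.

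There is an absolute $c_0>0$ such that cubic graphs with edge expansion at least $c_0$ exist on every even number of vertices that is at least $4$ (see~\cite{Bol}). Let $F$ be one on $h$ or $h-1$ vertices. In each branch set, join the three vertices needed for the edges of $F$ by a minimal subtree of a breadth-first search tree. We obtain a subdivision $H$ of $F$ whose paths have length at most $9\ell$.

Consider a bipartition of $H$ with $b$ crossing edges. Let $S$ be a side containing at most half of the branch vertices, say $a$ of them. Then $b\ge c_0a$. Each vertex of $S$ lies on one of the at most $3a+b$ paths that have an end in $S$ or contain a crossing edge. So $|S|=O(\ell b)$, and $H$ has edge expansion $\Omega(1/\ell)$. Finally, a vertex separator $X$ with $|X|\le t/6$ cuts off a set of size between $t/6$ and $t/2$ having at most $3|X|$ boundary edges. Hence $|X|=\Omega(t/\ell)$.
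\end{proof}

\subsection{Proof of Lemma~\ref{lemma:local}}

We use the following result of Alon, Krivelevich and Sudakov~\cite{AKS}, in the form given in~\cite{FS}. A graph with $m$ vertices and at least $\e m^2$ edges contains the complete graph on $\lfloor\e^{3/2}m^{1/2}\rfloor$ vertices with every edge subdivided once.

\begin{proof}
By scaling, assume that $\mu$ is a probability measure. Put $m=\lceil100A^3h^2\rceil$ and $\tau=1/((r+1)m^4)$. Choose weights $f(P)\ge0$ on the directed paths of length between $1$ and $r$, with maximum total weight $|f|$, subject to two constraints:
\begin{itemize}
\item the paths from $u$ to $v$ have total weight at most $\mu(u)\mu(v)$;
\item the total weight $\sigma(z)$ of the paths containing a vertex $z$ is at most $\tau$.
\end{itemize}
Let $T=\{z:\sigma(z)=\tau\}$. As $\sum_z\sigma(z)\le r+1$, we have $|T|\le(r+1)^2m^4\le(hrA)^{C_1}$. By maximality, the first constraint is tight for all distinct $u,v$ within distance $r$ in $G-T$. So it suffices to show that $|f|\le1/A$.

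Suppose not. Sample $u_1,\dots,u_m$ independently from $\mu$. Then, independently for each $i<j$, choose at most one path from $u_i$ to $u_j$, taking $P$ with probability $f(P)/(\mu(u_i)\mu(u_j))$. Unconditionally, the pair $ij$ receives $P$ with probability $f(P)$. Two disjoint pairs of indices behave independently, so they receive intersecting paths with probability at most $\sum_z\sigma(z)^2\le m^{-4}$. Discard one path for each such intersection. In some outcome we are left with a graph $J\preceq_rG$ on $m$ vertices with at least $\binom m2/A-1\ge m^2/(4A)$ edges. By the quoted result $K_h\preceq_2J$. Hence $K_h\preceq_{2r}G$, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lemma:regular}}

\begin{proof}
We first make the degrees polynomially related. Let $i\ge0$ be maximal such that some $F\preceq_{2^i}G$ with at most $|V(G)|$ vertices has average degree at least $q=k^{2^i}$. Choose such an $F$ that is minimal under taking subgraphs, and let $n=|V(F)|$. Then $F$ has minimum degree at least $q/2$ and at most $qn$ edges. The set $Z$ of vertices of degree greater than $q^4$ has size at most $2n/q^3$.

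If $F-Z$ has average degree at least $q/8$, put $F'=F-Z$. Otherwise, at least $n/3$ vertices outside $Z$ have at least $q/4$ neighbours in $Z$. Let each of them in turn claim a pair of its neighbours in $Z$ that has not been claimed before. The claimed pairs form a graph $F''\preceq_2F$ on $Z$. If the process never gets stuck, then $F''$ has average degree at least $q^3/3\ge q^2$, contradicting the choice of $i$. So it gets stuck, and $F''$ contains a clique $F'$ on $\lceil q/4\rceil$ vertices. In both cases $F'\preceq_\ell G$ with $\ell=2^{i+1}$. Passing to a subgraph, we may assume that all degrees of $F'$ lie in $[q/16,q^4]$.

We now sparsify $F'$. Let $D=\lceil q^{1/50}\rceil\ge k^{\ell/100}$. Partition the vertices into $s\le5\log q$ non-empty classes according to the dyadic interval containing their degree. Write $\vol$ for the sum of degrees and $e(A,B)$ for the number of adjacent pairs in $A\times B$. Averaging over ordered pairs of classes gives classes $A,B$, possibly equal, with $e(A,B)\ge(\vol A+\vol B)/(2s)$. Say their degrees lie in $(\alpha/2,\alpha]$ and $(\beta/2,\beta]$, where $q/16\le\alpha\le\beta$. The number $m$ of edges between $A$ and $B$ is then at least $(\alpha|A|+\beta|B|)/(8s)$.

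Keep all of $B$, and keep each vertex of $A$ with probability $\alpha/\beta$. Then keep each $A$--$B$ edge between kept vertices with probability $p=D/(10\alpha)$, all choices being independent. Condition on a given edge being kept. Each of its ends has at most $D/10$ other edges in expectation, and the expected number of cycles of length at most $20$ through it is at most $D^{18}p\le1/10$. So with probability at least $1/2$ it lies on no such cycle and both its ends have degree at most $D$. Let $J$ consist of the kept vertices and the kept edges with these properties. Then
$$\E|E(J)|\ge\frac{mD}{20\beta}\ge\frac D{160s}\Big(\frac\alpha\beta|A|+|B|\Big)\ge\frac D{160s}\,\E|V(J)|\;.$$
In some outcome $J$ has average degree at least $D/(80s)\ge D^{1-\eta}$.
\end{proof}

\subsection{Proof of Corollary~\ref{coro:hyper}(i)}

\begin{proof}
Let $\F$ be the family. The closed neighbourhood of a vertex $v$ induces a graph with $\sep\ge\deg(v)/3$, so the degrees in $\F$ are bounded by some $\Delta\ge2$. Suppose that $\F$ is not hyperfinite. Then there is $0<\delta\le1$ such that, for every $q$, some non-empty $G\in\F$ has $|\partial S|\ge\delta|S|$ whenever $|S|\le q$. Indeed, otherwise we could decompose each member by repeatedly cutting off a bounded set with small boundary. Let $\ell$ be large, and take such a $G$, on $n$ vertices, for $q=\Delta^{\ell+1}$.

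Let $\mathcal L$ be the Laplacian of $G$. The matrix $P=I-\mathcal L/(2\Delta)$ is symmetric, stochastic and positive semidefinite. If a vector $x$ is supported on at most $q$ vertices, then summing over level sets and using Cauchy--Schwarz gives
$$\delta\|x\|^2\le\sum_{uv\in E(G)}|x_u^2-x_v^2|\le(x^T\mathcal Lx)^{1/2}(2\Delta)^{1/2}\|x\|\;.$$
So principal submatrices of $P$ of order at most $q$ have norm at most $\theta^3:=1-\delta^2/(4\Delta^2)$. Balls of radius $\ell$ in $G$ have at most $q$ vertices. Hence $P^\ell(u,v)\le p^3$ for all $u,v$, where $p=\theta^\ell$.

For an $\ell$-step trajectory $W$ of this Markov chain, let $\pi(W)$ be the product of its transition probabilities. Keep each vertex independently with probability $p^2$. Then, independently for each unordered pair of distinct kept vertices, choose at most one trajectory between them, taking $W$ with probability $\pi(W)/p^3$.

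In expectation we keep $np^2$ vertices and choose at least $np(1-p^3)/2$ trajectories, at most $(\ell+1)p$ of which visit any given vertex. Trajectories with four distinct ends are chosen independently, so the expected number of intersecting pairs of this kind is at most $n(\ell+1)^2p^2$. Discard one trajectory from each such pair. For large $\ell$, more than $np/4$ trajectories remain in expectation. Erasing stationary steps, we obtain in some outcome a graph $J\preceq_\ell G$ of average degree at least $1/(2p)$.

Applying~(\ref{eq:clique}) to $J$ gives $K_h\preceq_{\ell\ell'}G$ for some $\ell'\ge1$ and $h\ge2^{\gamma\ell\ell'}$, where $\gamma>0$ depends only on $\delta$ and $\Delta$. By Lemma~\ref{lemma:minor}, $G$ has an induced subgraph on $t\ge\sqrt h-2$ vertices with $\sep=\Omega(t/(\ell\ell'))=\Omega(\gamma t/\log t)$. Since $t\to\infty$ as $\ell\to\infty$, this contradicts the assumption on $\F$.
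\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:conc}

\begin{itemize}
\item The route proposed in~\cite{MS} for removing the $\log\log t$ factors was an isoperimetric conjecture about subgraphs of the hypercube. Our construction bypasses that conjecture and does not settle it.

\item The factor $k$ in our bound on edge separators is optimal for graphs of girth $\Omega(\log_kn)$. If the girth is only required to tend to infinity, our results place the best coefficient of $t/\log t$ between $\Omega(\log k)$ and $O(k)$. We do not know its order.

\item We do not know whether every graph of large average degree $k$ has a $t$-vertex subgraph with vertex expansion $\Omega(1/\log t)$ and average degree $\Omega(k)$.

\item Corollary~\ref{coro:Kalai} determines the exponent in Kalai's problem. It does not decide whether separators of size $O(n/\log^2n)$ suffice.
\end{itemize}

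\end{document}
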